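\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{{\mathrm{dist}}}
\newcommand{\DG}{{\mathcal D}}
\newcommand{\iv}{^{-1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rk}[theorem]{Remark}

\begin{document}

\title{On conjugacy growth and axes in trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guba and Sapir proved that a finitely generated diagram group containing $\Z\wr\Z$ has exponential conjugacy growth. Their argument depends on the classification of conjugate diagrams and on a rigidity theorem for $\Z\wr\Z$. We give a short proof that needs neither, and that also applies to finitely generated subgroups of diagram groups. We also give a short proof of their theorem on HNN extensions, valid whenever both associated subgroups are proper.
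\end{abstract}

\maketitle

\section{Introduction}

Closed geodesics on a closed negatively curved manifold correspond to non-trivial conjugacy classes of its fundamental group, and Margulis \cite{Mar} found the exponential asymptotics of their number. The same counting problem can be posed in any finitely generated group.

\begin{df}
Fix a finite generating set of a group $G$. The \emph{conjugacy growth function} of $G$ sends $n$ to the number of conjugacy classes having a representative of length at most $n$. It is \emph{exponential} if it exceeds $c^n$ for some $c>1$ and all large $n$.
\end{df}

A group of exponential growth can have only two conjugacy classes \cite{Osin}. Guba and Sapir \cite{GS} suggested that for naturally occurring groups, exponential growth nevertheless forces exponential conjugacy growth. This is now known for solvable groups \cite{BC}, linear groups \cite{BCLM}, groups with a non-degenerate hyperbolically embedded subgroup \cite{HO}, and Thompson's groups $T$ and $V$ \cite{EEL}.

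Two theorems are proved in \cite{GS}, one on diagram groups (in particular, on Thompson's group $F$) and one on HNN extensions. We reprove both, under weaker hypotheses, as Theorems \ref{main} and \ref{hnn}. The only result on diagrams that we quote is the uniqueness of the reduced form, which is already needed to define diagram groups.

Both proofs use the following elementary facts \cite[I.6.4]{Serre}. Let $\gamma$ be an automorphism of a simplicial tree with edges of length $1$. Its \emph{translation length} is the minimum of $\dist(p,\gamma p)$ over all points $p$. If this is zero, then $\gamma$ fixes the midpoint of each segment $[p,\gamma p]$, and hence
\begin{equation}\label{elliptic}
\dist(p,\gamma^2p)\le\dist(p,\gamma p).
\end{equation}
Otherwise $\gamma$ has a unique invariant line, its \emph{axis}, and shifts this line by the translation length.

\section{Diagram groups}

We follow \cite{GS1}. A \emph{cell} $(r\to s)$ is a plane disc bounded by a top and a bottom directed path, which have common endpoints and are labeled by non-empty words $r$ and $s$. Each cell has an inverse $(s\to r)$, its mirror image, which is regarded as a different cell even if $r=s$. Fix a set $P$ of cells. A \emph{diagram} over $P$ is built from a path $\varepsilon(u)$, labeled by a word $u$, by attaching finitely many cells from $P^{\pm1}$ one after another: the top of each new cell is glued to an equally labeled subpath of the current bottom path. If the final bottom path has label $v$, we have a \emph{$(u,v)$-diagram}. Isotopic diagrams are identified. Gluing the top of $\Delta$ to the bottom of $\Gamma$ gives $\Gamma\circ\Delta$, and $\Delta\iv$ is the mirror image of $\Delta$.

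A \emph{dipole} is a pair of mutually inverse cells such that the bottom path of one is the top path of the other. It is removed by deleting both cells and identifying the two outer paths. Removing dipoles for as long as possible leads to a unique \emph{reduced} diagram \cite[Theorem 3.17]{GS1}. We write $\Gamma\Delta$ for the reduced form of $\Gamma\circ\Delta$. With this product the reduced diagrams form a groupoid, and the reduced $(u,u)$-diagrams form the \emph{diagram group} $\DG(P,u)$.

We say that one cell is \emph{directly above} another if the bottom of the first shares an edge with the top of the second. If a set of cells of $\Delta$ contains every cell directly above any of its members, then these cells can be attached first. The diagram they form is called a \emph{prefix} of $\Delta$.

\begin{theorem}\label{main}
Let $G$ be a finitely generated subgroup of $\DG(P,u)$. If $\Z\wr\Z$ embeds in $G$, then the conjugacy growth function of $G$ is exponential.
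\end{theorem}

\begin{rk}
The case $G=\DG(P,u)$ is \cite[Theorem 3.4]{GS}. The proof there obtains a copy of $\Z\wr\Z$ of a standard shape from the rigidity theorem \cite[Theorem 24]{GS2}, separates its elements by the classification of conjugate diagrams \cite[Lemmas 15.14, 15.15, 15.20]{GS1}, and bounds their lengths using \cite{AGS}. We work with an arbitrary copy of $\Z\wr\Z$ and never determine its diagrams. Instead we bound how many of its elements can fall into one conjugacy class.

Several ingredients come from earlier work. The action on an interval is given by the transition functions of Guba and Sapir \cite{GS1,GS3}, and the graph $X(u)$ below is due to Farley \cite{Far}. The construction closest to our trees is that of Genevois \cite{Gen1}, who embeds Farley's complex in a product of trees when it is finite-dimensional (a case that excludes $\Z\wr\Z$). He also describes its hyperplanes by minimal prefixes; see \cite[Section 5]{Gen2}. The proof of Lemma \ref{nonempty} begins with the usual cyclic reduction, as in \cite[Section 15]{GS1}. Abelian subgroups were used for superlinear lower bounds on conjugacy growth in \cite{PW}, and the words we count are of the kind used by Milnor \cite{Mil}.
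\end{rk}

\subsection{Trees over an interval}

Give all edges length $1$. We assign \emph{coordinates} in $I_u=[0,|u|]$ to the points on the edges of a $(u,v)$-diagram $\Delta$. On the top path the coordinate is the arc length. When a cell is attached, map its bottom path onto its top path by the increasing map that is affine in arc length, and give each new point the coordinate of its image. The result does not depend on the order of attachment.

At every stage the coordinate maps the bottom path homeomorphically onto $I_u$. At the last stage this gives an increasing homeomorphism $I_v\to I_u$, denoted by $y\mapsto\Delta(y)$. A point with coordinate $y$ in $\Delta$ has coordinate $\Gamma(y)$ in $\Gamma\circ\Delta$. The two affine maps in a dipole are mutually inverse, so removing it preserves all remaining coordinates. Hence $(\Gamma\Delta)(y)=\Gamma(\Delta(y))$, and $\DG(P,u)$ acts on $I_u$ preserving the order.

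Call a cell an \emph{$x$-cell} if its initial vertex has coordinate $x$, and let $|\Delta|_x$ be the number of $x$-cells in $\Delta$. These cells are linearly ordered from top to bottom. Indeed, for $y$ slightly greater than $x$, the cells whose top paths pass through coordinate $y$ form a chain, each directly above the next, and this chain includes every $x$-cell.

Let $X(u)$ be the graph whose vertices are the reduced diagrams with top label $u$, two of them being adjacent if one is obtained from the other by attaching a cell. If this is an $x$-cell, give the edge \emph{color} $x$. Equivalently, the edges join $\Delta$ to $\Delta E$, where $E$ is a diagram with one cell: either $\Delta E=\Delta\circ E$, or the new cell cancels and $\Delta=(\Delta E)\circ E\iv$. If the cell of $E$ is a $j$-cell, then so is the cell of $E\iv$, and $E(j)=j$. So the color is $\Delta(j)$ in both cases. It follows that left multiplication by a reduced $(u,v)$-diagram $\Gamma$ is an isomorphism $X(v)\to X(u)$ that turns color $y$ into color $\Gamma(y)$.

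\begin{df}
For $x\in I_u$, delete from $X(u)$ the edges of color $x$, and let $[\Delta]$ be the component containing $\Delta$. The graph $T(u,x)$ has these components as vertices. Two of them are joined by a single edge if some edge of color $x$ connects them. We put $o=[\varepsilon(u)]$.
\end{df}

Thus $\Gamma$ induces isomorphisms $T(v,y)\to T(u,\Gamma(y))$, $[\Delta]\mapsto[\Gamma\Delta]$.

\begin{lemma}\label{tree}
The graph $T(u,x)$ is a tree, and $\dist(o,[\Delta])=|\Delta|_x$.
\end{lemma}

\begin{proof}
Call $|\Delta|_x$ the height of $[\Delta]$. It is well defined and changes by $1$ along each edge of $T(u,x)$. Building $\Delta$ cell by cell gives a path of length $|\Delta|_x$ from $o$ to $[\Delta]$. This proves connectedness and the distance formula.

Let $\Delta_x$ be the smallest prefix of $\Delta$ containing all its $x$-cells. Attaching cells that are not $x$-cells does not change $\Delta_x$, and $\Delta$ is obtained from $\Delta_x$ in this way. So $[\Delta]$ and $\Delta_x$ determine each other. If $\Delta'$ is obtained from $\Delta$ by attaching an $x$-cell, then $\Delta_x$ is the smallest prefix of $\Delta'_x$ containing all its $x$-cells except the lowest one. Hence $[\Delta']$ determines $[\Delta]$, that is, no vertex has two neighbors of smaller height. The highest vertex of a cycle would have two, so there are no cycles.
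\end{proof}

For $g\in\DG(P,u)$, let $\ell_x(g)$ be the translation length of $g$ on $T(u,x)$ if $g(x)=x$, and let $\ell_x(g)=0$ otherwise. By Lemma \ref{tree} we have $\ell_x(g)\le|g|_x$, so the set
$$S(g)=\{x\in I_u\mid \ell_x(g)>0\}$$
is finite. Isomorphisms of trees preserve translation lengths. Therefore, for $\Delta\in\DG(P,v)$ and a reduced $(u,v)$-diagram $\Gamma$,
\begin{equation}\label{equiv}
\ell_{\Gamma(y)}(\Gamma\Delta\Gamma\iv)=\ell_y(\Delta),\qquad S(\Gamma\Delta\Gamma\iv)=\Gamma(S(\Delta)).
\end{equation}

\begin{ex}
Start with the path $\varepsilon(ab^kc)$ and stack $n_i>0$ copies of a cell $(b\to b)$ under the $i$-th letter $b$. The resulting diagram $g$ fixes the interval pointwise, and $|g^m|_i=mn_i$ for $m>0$. So $S(g)=\{1,\ldots,k\}$ and $\ell_i(g)=n_i$. This recovers the sequence by which such diagrams are distinguished in \cite{GS}.
\end{ex}

\begin{lemma}\label{nonempty}
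If $g\ne1$, then $S(g)$ is not empty.
\end{lemma}

\begin{proof}
Choose a vertex $\Gamma$ of $X(u)$ for which $\Delta=\Gamma\iv g\Gamma$ has the fewest cells, and let $v$ be the bottom label of $\Gamma$. Then $\Delta\circ\Delta$ is reduced. Indeed, a dipole would consist of a cell at the bottom of the first copy and its inverse at the same place on the top of the second copy. These are distinct cells of $\Delta$, since no cell is its own inverse. So we would have $\Delta=E\circ\Delta'\circ E\iv$ for a one-cell diagram $E$, and $\Gamma E$ would be a better choice than $\Gamma$.

Since $g\neq 1$, there is a least $y$ with $|\Delta|_y>0$. The top and bottom paths of $\Delta$ share their initial segment of length $y$, so $\Delta(y)=y$. Hence $|\Delta^2|_y=2|\Delta|_y$. By Lemma \ref{tree}, in $T(v,y)$ we have
$$\dist(o,\Delta^2o)=2\,\dist(o,\Delta o)>0.$$
Thus $\ell_y(\Delta)>0$ by (\ref{elliptic}), and $\Gamma(y)\in S(g)$ by (\ref{equiv}).
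\end{proof}

\subsection{Counting conjugacy classes}

We shall use twice that an increasing map taking a finite set onto itself fixes that set pointwise.

\begin{proof}[Proof of Theorem \ref{main}]
Let $a,t\in G$ be the standard generators of a copy of $\Z\wr\Z$, and put $m=|S(a)|$. Fix $n\ge1$. The elements $a_i=t^iat^{-i}$, $1\le i\le n$, form a basis of a free Abelian group $K$, and $|S(a_i)|=m$ by (\ref{equiv}). Let $S$ be the union of the sets $S(g)$, $g\in K$.

Take $x\in S$, and choose $g\in K$ with $x\in S(g)$. Every $h\in K$ commutes with $g$, so it preserves $S(g)$ and therefore fixes $x$. Thus $K$ acts on $T(u,x)$ and preserves the axis of $g$. A reflection of a line does not commute with a non-trivial shift, so $K$ acts on this axis by shifts. We obtain a non-zero homomorphism
$$\phi_x\colon K\to\Z\quad\text{with}\quad|\phi_x(h)|=\ell_x(h)\ \text{ for all }h\in K.$$
Some $\phi_x(a_i)$ is non-zero, so $x\in S(a_i)$. Hence $|S|\le mn$. By Lemma \ref{nonempty}, the homomorphism $\phi=(\phi_x)_{x\in S}\colon K\to\Z^S$ is injective.

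Suppose that $g$ and $g'=fgf\iv$ both lie in $K$, where $f\in G$, and that $\phi(g)$ and $\phi(g')$ have the same sign ($+$, $-$ or $0$) in every coordinate. Then $f(S(g))=S(g')=S(g)$, so $f$ fixes $S(g)$ pointwise. By (\ref{equiv}), the coordinates of $\phi(g)$ and $\phi(g')$ also have the same absolute values. Therefore $g=g'$. We conclude that \emph{a conjugacy class of $G$ contains at most $3^{mn}$ elements of $K$}.

Now put $M=2\cdot3^m$. The $M^n$ elements
$$a_1^{k_1}a_2^{k_2}\cdots a_n^{k_n}=ta^{k_1}\,ta^{k_2}\cdots ta^{k_n}\,t^{-n},\qquad 0\le k_i<M,$$
are distinct and have length at most $(M+1)n$ as words in $a,t$. They represent at least $M^n/3^{mn}=2^n$ conjugacy classes of $G$. Since $M$ does not depend on $n$, the theorem follows.
\end{proof}

\section{Groups acting on simplicial trees}

Let $G=\la H,t\mid t\iv At=B\ra$ be an HNN extension. Using annular diagrams, Guba and Sapir showed that its conjugacy growth is exponential if $AB\cup BA\ne H$ \cite[Theorem 4.2]{GS}. They count words with only positive powers of $t$. If both signs are allowed, the signs alone distinguish enough conjugacy classes.

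\begin{theorem}\label{hnn}
If $G$ is finitely generated, $A\ne H$ and $B\ne H$, then the conjugacy growth function of $G$ is exponential.
\end{theorem}

\begin{rk}
The condition $AB\cup BA\ne H$ implies that $A$ and $B$ are proper. Theorem \ref{hnn} also covers the Baumslag--Solitar groups $BS(m,n)$ with coprime $m,n\ge2$, as expected in \cite[Remark 4.3]{GS}. The invariance of the cyclic sequence of signs is classical, being part of Collins' lemma \cite[Chapter IV, Theorem 2.5]{LS}. We check it directly.
\end{rk}

\begin{proof}[Proof of Theorem \ref{hnn}]
The Bass--Serre tree of $G$ has vertices $gH$ and directed edges $gA$ leading from $gH$ to $gtH$, and $G$ acts on it preserving the directions of edges \cite[I.5]{Serre}. A group is never the union of two proper subgroups, so we can choose $h\in H\setminus(A\cup B)$. For $e\in\{1,-1\}^n$ put
$$w_e=t^{e_1}h\,t^{e_2}h\cdots t^{e_n}h.$$
Extend $e$ periodically, and define $p_i$ for $i\in\Z$ by $p_0=1$ and $p_i=p_{i-1}t^{e_i}h$. The vertices $p_{i-1}H$ and $p_iH$ are joined by an edge, which points towards $p_iH$ exactly when $e_i=1$. Since $h\notin A\cup B$, Britton's lemma \cite[IV.2]{LS} gives $t^{e_i}ht^{e_{i+1}}\notin H$, that is, $p_{i-1}H\ne p_{i+1}H$. So the vertices $p_iH$ form a line. As $w_ep_i=p_{i+n}$, this line is the axis of $w_e$.

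An element conjugating $w_e$ to $w_{e'}$ maps one axis onto the other, respecting both the direction of the shift and the directions of edges. Hence $e'$ is a cyclic shift of $e$. The elements $w_e$, which have length $2n$ as words in $t,h$, therefore represent at least $2^n/n$ conjugacy classes.
\end{proof}

\end{document}
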